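# Deterministic sparse Fourier approximation by one median

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Iwen's theorem that a compressible Fourier series can be approximated deterministically in sublinear time. For each of several primes we form one sparse guess at the spectrum, and we take the entrywise median of the guesses. A single inequality bounds the error of every entry of every guess, whether or not its frequency was decoded. This replaces the separate identification, voting and estimation arguments of earlier proofs. We also deduce the versions for vectors of arbitrary length and for compressed sensing.

## 1. The theorem

Write $e(t)=e^{2\pi it}$, rescale the period to $1$, and let $I_N=\mathbb Z\cap(-N/2,N/2]$, where $N\ge2$. For a sequence $c$, let $c_1^*\ge c_2^*\ge\cdots$ be the moduli of its entries in decreasing order. Put

$$\sigma_k(c)=\sum_{b>k}c_b^*,\qquad \operatorname{opt}_B(c)=\sum_{b>B}(c_b^*)^2 .$$

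Thus $\operatorname{opt}_B(c)$ is the least squared error of a $B$-term approximation. Call $c$ *$(a,p)$-compressible* if $c_b^*\le ab^{-p}$ for all $b$. The worst value of $\operatorname{opt}_B$ on this class, written $\|C_B^{\rm opt}\|_2^2$ in [1], is

$$W_B=a^2\sum_{b>B}b^{-2p}.$$

Arithmetic, comparisons, rounding and evaluation of $e(t)$ have unit cost.

**Main Theorem.** *Let $p>1$, $0<\delta\le1$ and $1\le B\le N$. There is an integer $B'=O_p\big((B^p/\delta)^{1/(p-1)}\big)$ with the following property. Suppose that*

$$f(t)=\sum_{\nu\in\mathbb Z}c_\nu e(\nu t),$$

*where $c$ is $(a,p)$-compressible and its $B'$ largest entries have frequencies in $I_N$. Then a deterministic algorithm, with sample points fixed in advance, returns a $B$-term sequence $R$ such that*

$$\|c-R\|_2^2\le \operatorname{opt}_B(c)+\delta W_B. \tag{1}$$

*It uses $O_p(B^2\delta^{-2/p}\log^4N)$ samples and operations, and does not need to know $a$.*

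This gives the full guarantee of Iwen's sublinear-time Fourier theorem [1, Theorem 4], with a different algorithm. That theorem allows $O(M\log^6N)$ samples and $O(M\log^7N)$ time, where

$$M=B^{2p/(p-1)}\delta^{-2/(p-1)}\ \ge\ B^2\delta^{-2/p}.$$

It assumes that $f$ has an integrable $p$th derivative and that $f,\dots,f^{(p-2)}$ match at the endpoints. Integration by parts then gives $c_\nu=O(|\nu|^{-p})$. Hence $c$ is compressible, and the continuous function $f$ equals its Fourier series, as we require.

Sections 2 and 3 contain the whole proof. They use two standard facts: Chebyshev's bound that the $n$th prime is $O(n\log n)$, and that a discrete Fourier transform of any length $q$ takes $O(q\log q)$ operations [9]. Section 4 derives the remaining results of [1], its Theorems 2, 3 and 5.

### Previous work

Iwen [2, 3] later obtained $O(k^2\log^4N)$ time for sparsity $k$. The guarantees in [3] already yield the dependence $B^2\delta^{-2/p}$, so I do not claim that improvement as new.

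The simplest earlier proofs I know are that of [3] and its compressed sensing form with bit tests, due to Bailey, Iwen and Spencer [4]. Like [1], they separate identification from estimation. After counting collisions, this approach proves that frequencies above a threshold are decoded often enough to survive a vote. It then proves that all survivors receive accurate estimates, and accounts for the frequencies that were missed. For Fourier samples, [1–3] decode with a second family of moduli and Chinese remaindering.

For arbitrary vectors of arbitrary length, Merhi, Zhang, Iwen and Christlieb [5] obtain $O(k^2\log^{11/2}N)$ time. They run a noise-tolerant version of [3] on several Gaussian passbands. Li and Nakos [6] obtain an entrywise guarantee in $O(k^2\log^3N)$ time when $N$ is a power of two and the signal-to-noise ratio is polynomially bounded. Their sample set comes from a derandomization taking $\operatorname{poly}(N)$ time.

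### What is new

The contribution is the proof. Its main observation is that **failure to decode a frequency certifies that zero is a good estimate of its coefficient**. This gives inequality (4) below, which has no hypothesis on the signal beyond summability. Consequently the proof needs no threshold, vote, selective set system, second family of moduli or Chinese remainder reconstruction.

For vectors, Section 4.1 makes one call to the same algorithm, on a function that can be sampled exactly. There is no interpolation error or sample noise to analyse.

The other ingredients are known, and are reproved here. Prime aliasing and the collision count come from [1, 3], and Lemma 2 is the exchange argument of [1]. Median estimation is standard in sketching. Reading a frequency digit by digit goes back to bit testing [7], and versions using time shifts appear in [6, 8]. The window in Section 4.1 is of the flat type used in [10].

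## 2. Approximating every coefficient

**Proposition 1.** *Let $k\ge2$ be an integer and let $f(t)=\sum_\nu c_\nu e(\nu t)$ with $c\in\ell^1(\mathbb Z)$. Put*

$$\sigma=\sigma_k(c|_{I_N}),\qquad \tau=\sum_{\nu\notin I_N}|c_\nu|.$$

*With $O(k^2\log^4N)$ fixed samples and operations, one can deterministically list the nonzero entries of a sequence $z$, supported in $I_N$, such that*

$$\|z-c\|_\infty\le3(\sigma/k+\tau). \tag{2}$$

We may assume $k\le N$, since $\sigma=0$ already for $k=N$. Set

$$L=\lceil\log_2N\rceil,\qquad \ell=\lceil\log_kN\rceil,\qquad K=4k\ell+1,$$

and let $P$ consist of the $K$ smallest primes greater than $k$. For $q\in P$ and a residue $h$ modulo $q$, summing a geometric series gives

$$g_{q,h}(t):=\frac1q\sum_{s=0}^{q-1}f\Big(t+\frac sq\Big)\,e\Big(-\frac{hs}q\Big)=\sum_{\nu\equiv h\ (q)}c_\nu e(\nu t). \tag{3}$$

For fixed $q$ and $t$, one FFT computes these values for all $h$.

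**Algorithm.** For each $q\in P$, start with the guess $z^q=0$. For each residue $h$, write $g=g_{q,h}$ and do the following.

1. Start with $m=0$. For $j=1,\dots,L$, replace $m$ by the $n\in\{m,\,m+2^{j-1}\}$ that minimizes
$$\big|g(2^{-j})-g(0)\,e(n2^{-j})\big|,$$
keeping $m$ in case of a tie.
2. At most one $\omega\in I_N$ satisfies $\omega\equiv m\pmod{2^L}$. If it exists and $\omega\equiv h\pmod q$, set $z^q_\omega=g(0)$.

Return the entrywise median $z$ of the $K$ guesses, taking real and imaginary parts separately. Entries left at zero take part in the median.

**Proof of Proposition 1.** Outside $I_N$ the error is at most $\tau$. So fix $\omega\in I_N$, and let

$$E_q=\sum_{\nu\equiv\omega\ (q),\ \nu\ne\omega}|c_\nu|.$$

*Each guess.* We claim that, for every $q\in P$,

$$|z^q_\omega-c_\omega|\le2E_q. \tag{4}$$

Only the residue $h\equiv\omega$ can write at $\omega$. For this residue, (3) shows that $g(t)e(-\omega t)$ is within $E_q$ of $c_\omega$ for every $t$. In particular, (4) holds if $g(0)$ is written at $\omega$.

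Otherwise $z_\omega^q=0$, and there is a first step $j$ after which $m\not\equiv\omega\pmod{2^j}$. Put $t=2^{-j}$. The two choices at that step had $e(nt)=\pm e(\omega t)$, and the minus sign was chosen. With $u=g(t)e(-\omega t)$ and $v=g(0)$, this means that $|u+v|\le|u-v|$. Hence

$$2|c_\omega|-2E_q\le|u+v|\le|u-v|\le2E_q,$$

which proves (4).

*The median.* Each $\nu\in I_N\setminus\{\omega\}$ is congruent to $\omega$ modulo at most $\ell$ primes of $P$, because $0<|\nu-\omega|<k^\ell$. So the $k$ largest entries of $c|_{I_N}$ contribute to $E_q$ for at most $k\ell$ primes. The other entries of $c|_{I_N}$ contribute at most $\ell\sigma$ to $\sum_qE_q$. They therefore contribute more than $\sigma/k$ to $E_q$ for at most $k\ell$ primes.

Thus $E_q\le\sigma/k+\tau$ for at least $K-2k\ell>K/2$ primes. An interval containing more than half of a list contains its median. By (4), the real and imaginary parts of $z_\omega-c_\omega$ are both at most $2(\sigma/k+\tau)$ in modulus. Since $2\sqrt2<3$, this proves (2).

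*Cost.* The largest prime in $P$ is $Q=O(K\log K)$, and a sieve finds $P$. The $(L+1)K$ FFTs cost $O(LKQ\log Q)$, and steps 1 and 2 cost $O(LKQ)$ in total.

To take the medians, sort the at most $KQ$ written entries by frequency. A frequency written fewer than $K/2$ times has median zero. For the others, supplying the missing zeros at most doubles the lists, which we then sort. This costs $O(KQ\log Q)$.

Since $\ell\log k=O(L)$, we have $K\log K=O(kL\log(2L))$. The total cost is therefore

$$O(LK^2\log^2K)=O\big(k^2L^3\log^2(2L)\big)=O(k^2\log^4N).\qquad\blacksquare$$

## 3. Keeping $B$ terms

**Lemma 2.** *Suppose that $\lambda\ge c^*_{B+1}$, $0\le\gamma\le1$ and $\|z-c\|_\infty\le\gamma\lambda$. If $R$ keeps the $B$ largest entries of $z$, then*

$$\|c-R\|_2^2\le\operatorname{opt}_B(c)+9\gamma B\lambda^2 .$$

**Proof.** Let $S$ and $T$ index the $B$ largest entries of $c$ and $z$, respectively. Then

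$$\|c-R\|_2^2\le\operatorname{opt}_B(c)+B\gamma^2\lambda^2+\sum_{\mu\in S\setminus T}|c_\mu|^2-\sum_{\nu\in T\setminus S}|c_\nu|^2 .$$

Pair the elements $\mu$ of $S\setminus T$ with the elements $\nu$ of $T\setminus S$. In each pair $|z_\mu|\le|z_\nu|$, so $|c_\mu|\le|c_\nu|+2\gamma\lambda$. Also $|c_\nu|\le\lambda$. Each of the at most $B$ pairs therefore contributes at most $(4\gamma+4\gamma^2)\lambda^2\le8\gamma\lambda^2$. $\blacksquare$

**Proof of the Main Theorem.** Put

$$A=\frac{ap}{p-1},\qquad D=\frac{90p}{p-1}\cdot\frac{(4B)^p}{\delta},\qquad k=\lceil D^{1/p}\rceil,\qquad B'=\lceil D^{1/(p-1)}\rceil .$$

Comparison with an integral gives $\sigma_m(c)\le Am^{1-p}$ for all $m\ge1$. Hence $\sigma/k\le A/D$ and $\tau\le\sigma_{B'}(c)\le A/D$. Proposition 1 returns $z$ with error at most $6A/D$, so in particular

$$\|z-c\|_\infty\le\frac{10A}{D}=\gamma\lambda,\qquad\text{where}\quad \gamma=\frac{\delta}{9\cdot4^{p}},\quad\lambda=aB^{-p}. \tag{5}$$

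Keep the $B$ largest entries of $z$. By Lemma 2,

$$\|c-R\|_2^2-\operatorname{opt}_B(c)\le\delta a^2B(2B)^{-2p}\le\delta a^2\sum_{b=B+1}^{2B}b^{-2p}\le\delta W_B .$$

Finally, $k=O_p(B\delta^{-1/p})$ gives the stated cost. $\blacksquare$

## 4. The companion theorems

### 4.1 Vectors of arbitrary length

Now suppose that we can read only the entries of a vector $x\in\mathbb C^N$. Its transform is

$$c_\omega=\frac1N\sum_{n=0}^{N-1}x_n\,e(-\omega n/N).$$

Extend $x$ and $c$ periodically. Norms and tails of $c$ refer to the single period $I_N$.

**Proposition 3.** *For integers $k\ge2$ and $r\ge1$, one can deterministically compute $z$ with*

$$\|z-c\|_\infty\le3\sigma_k(c)/k+7\cdot2^{-r}\|c\|_1$$

*from $O(rk^2\log^4N)$ fixed entries of $x$, in $O(r^2k^2\log^4N)$ operations.*

**Proof.** We place a compactly supported window at each entry of $x$. This creates copies of the spectrum, which we accommodate by tripling $N$ and $k$.

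*The window.* Let $\beta_m$ be the $m$-fold convolution of the uniform density on $[-1,1]$. Its Fourier transform is $s^m$, where $s(\xi)=\sin(2\pi\xi)/(2\pi\xi)$. Put $\beta=\beta_{2r}$.

By Fourier inversion, $\rho=s^{2r}/\beta(0)$ is a probability density and $\beta\le\beta(0)$. Since $\beta$ is a density on $[-2r,2r]$, it follows that $\beta(0)\ge1/(4r)$. Hence

$$\int_{|\xi|>1/2}\rho\ \le\ 8r\int_{1/2}^\infty(2\pi\xi)^{-2r}\,d\xi=\frac{4r}{2r-1}\,\pi^{-2r}\le2^{-r}.$$

Let $\varphi=2s\beta/\beta(0)$. It is continuous and supported in $[-2r,2r]$. Because $2s(u)=\int_{-1}^1e(uy)\,dy$, we have $\widehat\varphi(\xi)=\int_{\xi-1}^{\xi+1}\rho$. Thus $0\le\widehat\varphi\le1$, and for $|\xi|\le1/2$,

$$\widehat\varphi(\xi)\ge1-2^{-r},\qquad \sum_{m\in\mathbb Z:\ |\xi+m|\ge3/2}\widehat\varphi(\xi+m)\le2\cdot2^{-r}. \tag{6}$$

For the second bound, note that the intervals $(\xi+m-1,\xi+m+1)$ involved avoid $[-1/2,1/2]$ and cover each point at most twice.

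*The reduction.* Define the continuous $1$-periodic function

$$f(t)=\sum_{n\in\mathbb Z}x_n\,\varphi(Nt-n).$$

Its Fourier coefficients are

$$d_\nu=\sum_{n=0}^{N-1}x_n\int_{\mathbb R}\varphi(Nt-n)\,e(-\nu t)\,dt=c_\nu\,\widehat\varphi(\nu/N).$$

Each residue modulo $N$ occurs three times in $I_{3N}$. Together with (6), this gives

$$\sigma_{3k}(d|_{I_{3N}})\le3\sigma_k(c),\qquad \sum_{\nu\notin I_{3N}}|d_\nu|\le2\cdot2^{-r}\|c\|_1,\qquad \max_{\omega\in I_N}|d_\omega-c_\omega|\le2^{-r}\|c\|_1 .$$

In particular $d\in\ell^1$, so $f$ equals its Fourier series. Apply Proposition 1 to $f$ with parameters $3N$ and $3k$, and restrict the output to $I_N$. The three inequalities give the claimed error.

Each sample of $f$ involves $O(r)$ entries of $x$. Their weights take $O(r^2)$ operations, starting from $\beta_2(u)=\max(0,2-|u|)/4$ and using the standard B-spline recurrence [11]

$$2(m-1)\beta_m(u)=(m+u)\beta_{m-1}(u+1)+(m-u)\beta_{m-1}(u-1).\qquad\blacksquare$$

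Suppose that $c$ is $(a,p)$-compressible. Take $A,D,k$ as in Section 3, and let $r=\lceil\log_2D\rceil$. Since $\|c\|_1\le A$, Proposition 3 gives (5), and hence (1). Up to powers of $\log N$, the cost is

$$O\big(B^2\delta^{-2/p}(p+\log\delta^{-1})\big)\ \text{entries},\qquad O\big(B^2\delta^{-2/p}(p+\log\delta^{-1})^2\big)\ \text{operations}.$$

The constants are uniform for $p$ bounded away from $1$. After rescaling and applying Parseval's identity, this proves [1, Theorem 5].

The result also holds if the sum defining $W_B$ is cut off at $N$. Our proof uses only its terms with $b\le2B$, and when $N<2B$ a full FFT is within the budget.

### 4.2 Compressed sensing

For a vector $c$ indexed by $I_N$, samples of $\sum_\nu c_\nu e(\nu t)$ are fixed linear measurements of $c$. So Proposition 1 applies with $\tau=0$, and Theorems 2 and 3 of [1] follow by choosing $k$.

**Theorem 2 of [1].** Its parameters $C\ge1$ and $m$ (called $B'$ there) satisfy $\sigma_m(c)\le c_B^*/(2C)$. Take $k=3m$, and use Lemma 2 with $\lambda=c_B^*$ and $\gamma=1/(2C)$. The squared error exceeds $\operatorname{opt}_B(c)$ by at most $4.5B(c_B^*)^2/C$, within the required $6B(c_B^*)^2/C$. The cost is $O(m^2\log^4N)$.

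**Theorem 3 of [1].** The algebraic case is covered by Section 3. In the exponential case $c_b^*\le a2^{-\alpha b}$, assume $B<N$, as otherwise we may measure all of $c$. Take

$$\lambda=a2^{-\alpha(B+1)},\qquad\gamma=\frac{\delta}{9B},\qquad k=B+\Big\lceil\frac1\alpha\log_2\frac{27}{\delta(1-2^{-\alpha})}\Big\rceil .$$

Summing the geometric tail gives $3\sigma_k(c)/k\le\gamma\lambda$. By Lemma 2 the excess squared error is at most $\delta\lambda^2$, and $\lambda^2$ is at most the worst value of $\operatorname{opt}_B$ on this class. The cost is $O_\alpha\big((B^2+\log^2\delta^{-1/\alpha})\log^4N\big)$, as required.
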